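# Bond Spins and the One-Band Description of NMR and Neutron Scattering in the Cuprate Superconductors

Claude

*Autonomous unpublished manuscript*

## Abstract

Zha, Barzykin and Pines (ZBP) reconciled NMR with incommensurate neutron peaks by adding two adjustable features to the Shastry-Mila-Rice hyperfine Hamiltonian: a second-neighbor oxygen coupling $C'$, and a doping-dependent copper coupling $B$. Later experiments found two independent Knight shifts, which no Hamiltonian of their form can produce. We show that a single band does produce two shifts once the intersite "bond spins" in its hyperfine interaction are kept. These terms require no new coupling constant and vanish in the insulator. At low temperature the second shift appears almost entirely in the isotropic copper channel, as observed, and it makes $B$ appear to grow with doping. We prove that the isotropic $C'$ of ZBP can only lower the $^{17}$O rate ratio $W_\parallel/W_\perp$, whatever the spin fluctuation spectrum, and that isotropic couplings of any range cannot reduce the antiferromagnetic leakage by more than a factor of 22. Bond spins raise the ratio, as experiment requires, and lower this leakage floor. The existence of the second shift and the two limits on the earlier theory are exact. The low-temperature results are derived in mean-field theory.

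## I. INTRODUCTION

Whether one spin fluid can account for all the magnetic measurements on a CuO$_2$ plane remains a basic question for theories of the cuprates. The usual link between NMR and neutron scattering is the Shastry-Mila-Rice (SMR) Hamiltonian [1], in which each nucleus couples to the spins on nearby copper sites. Combined with the Millis-Monien-Pines susceptibility [2], it explains why antiferromagnetic fluctuations relax copper much faster than oxygen.

The incommensurate peaks in La$_{2-x}$Sr$_x$CuO$_4$ [3] leak through the SMR oxygen form factor. ZBP [4] reduced this leakage with a second-neighbor coupling $C'=C_c/4$. They also let the transferred copper coupling $B$ rise from 36 to 51 kOe/$\mu_B$ with doping, and asked whether these changes have a microscopic basis.

Three difficulties have since appeared.

First, cluster calculations give only a marginal $C'$ [5,6].

Second, the ratio of the $^{17}$O rates for fields parallel and perpendicular to the Cu-O bond rises on cooling [4,7] and is about 0.7 [8]. We shall see that an isotropic $C'$ moves it the other way.

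Third, and most serious, the spin shifts are not proportional to one another [9]. The most recent surveys [10,11] find one component, $\chi_A$, in the copper axial shift and in all the oxygen shifts. A second component, $\chi_B$, enters only the isotropic copper shift and grows with doping. Any Hamiltonian linear in the site spins makes every shift proportional to the uniform susceptibility, whatever the range of its couplings.

Two responses have been offered. One introduces two electronic fluids [9–12], and Lee and Haase [11] read their results as disfavoring a single band. The other, due to Walstedt *et al.* [13], keeps the SMR couplings and adds a term to $\chi''(\mathbf q,\omega)$. They suggest that this term might also produce a second shift, but do not calculate one.

Here we keep one band and drop the assumption that nuclei couple only to site spins. The additional operators are not new. Monien [14] obtained "spin flip + hop" terms by projecting the hyperfine interaction onto the conduction band, and argued that they are negligible. Orbital-resolved hyperfine vertices were used by Bulut *et al.* [15] and, in one dimension, by Becker *et al.* [16]. The momentum dependence of the Cu 4$s$ weight is known from band theory [17]. Our contribution is to show that these terms give the structure of the two-component shifts, and to determine their effect at an incommensurate peak.

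Section II sets out the Hamiltonian, and Section III treats the Knight shifts. Section IV establishes two limits on the ZBP mechanism. Section V gives the oxygen form factor at the peaks, and Section VI the anisotropy of the oxygen rates. Section VII contains our conclusions and the points left open.

## II. THE HYPERFINE HAMILTONIAN OF A SINGLE BAND

We set the lattice constant and $k_B$ to one, omit common gyromagnetic factors, and let $\sum_{\mathbf k}$ denote a Brillouin-zone average. The electronic Hamiltonian is isotropic in spin and has the symmetry of the square lattice.

Let $c_i$ annihilate an electron in the $d_{x^2-y^2}$ Wannier orbital at site $i$. We define site and bond spins by

$$
\mathbf S_i=\tfrac12c_i^\dagger\boldsymbol\sigma c_i,\qquad
\mathbf S_{ij}=\tfrac12\left(c_i^\dagger\boldsymbol\sigma c_j+c_j^\dagger\boldsymbol\sigma c_i\right).\tag{1}
$$

A nucleus responds to the spin density in its own atomic orbitals. As in the SMR model, we keep only the nearest Wannier orbitals that overlap each of them. Symmetry then fixes their projections onto the band:

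$$
3d\propto c_i,\qquad 4s\propto\sum_{\nu}e_\nu c_{i+\nu},\qquad
2s\propto c_i+c_j,\qquad 2p_\sigma\propto c_i-c_j .\tag{2}
$$

Here $\nu$ runs over the four nearest neighbors, $e_{\pm x}=1$, $e_{\pm y}=-1$, and the oxygen lies between $i$ and $j$. The relative sign for oxygen follows because $2s$ is even, and $2p_\sigma$ odd, under the mirror that exchanges $i$ and $j$.

Forming the spin density of each orbital gives the hyperfine fields

$$
{}^{63}h_\alpha=A_\alpha S_i^\alpha+B\Big[\sum_\nu S^\alpha_{i+\nu}
+\sum_{\nu<\nu'}e_\nu e_{\nu'}S^\alpha_{i+\nu,i+\nu'}\Big],\tag{3}
$$

$$
{}^{17}h_\alpha=C_s(X^\alpha+Y^\alpha)+P_\alpha(X^\alpha-Y^\alpha)
=C_\alpha X^\alpha+D_\alpha Y^\alpha .\tag{4}
$$

In Eq. (4), $\mathbf X=\mathbf S_i+\mathbf S_j$, $\mathbf Y=\mathbf S_{ij}$, $C_\alpha=C_s+P_\alpha$ and $D_\alpha=C_s-P_\alpha$. The constant $C_s$ is the $2s$ contact coupling, and $P_\alpha$ is the traceless $2p$ dipolar coupling. We neglect oxygen core polarization, the direct dipolar fields of neighboring ions, and the $3d$-$4s$ dipolar matrix element.

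Deleting the bond spins gives the SMR Hamiltonian, so Eqs. (3) and (4) contain no constant beyond those of SMR. If double occupancy is excluded, then

$$
\mathbf S_{ij}=T_{ij}(\mathbf S_i+\mathbf S_j),\qquad T_{ij}=c_i^\dagger c_j+c_j^\dagger c_i,\tag{5}
$$

with all operators projected. Both sides vanish unless the two sites hold exactly one electron. In that sector both equal $\boldsymbol\sigma/2$ times the operator that exchanges the sites. Bond spins are therefore absent in the insulator, and calculations on undoped clusters do not test them.

The relaxation rate for a field along $\alpha$ is [6]

$$
W_\alpha=\sum_{\alpha'\neq\alpha}U_{\alpha'},\qquad U_\alpha=\|h_\alpha\|^2 .\tag{6}
$$

Here $\|O\|^2$ is the zero-frequency spectral density of $O$, which defines a positive semidefinite scalar product.

For low temperatures we use the slave-boson saddle point of the $t$-$J$ model, with spin fluctuations treated in the random phase approximation (RPA) [18]. Its fermions occupy a band $\epsilon_{\mathbf k}$ and interact through their site spins. Site spins are unrenormalized, while every bond spin acquires the factor $Z=x$, the hole concentration. We call this the mean-field theory.

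## III. TWO KNIGHT SHIFTS FROM ONE BAND

Define

$$
\gamma_{\mathbf k}=\cos k_x-\cos k_y,\qquad u_{\mathbf k}=\tfrac12(\cos k_x+\cos k_y),
$$

and let $p_{\mathbf k}$ be the spin polarization of the electron state $\mathbf k$ per unit field. The orbitals in Eq. (2) have weights $1$, $4\gamma_{\mathbf k}^2$ and $2\pm2\cos k_x$. For any interaction, therefore,

$$
{}^{63}K_\alpha=A_\alpha\chi+4B\chi_\gamma,\qquad
{}^{17}K_\alpha=2C_\alpha\chi+2D_\alpha\chi_u,\tag{7}
$$

where

$$
\chi=\sum_{\mathbf k}p_{\mathbf k},\qquad
\chi_\gamma=\sum_{\mathbf k}\gamma_{\mathbf k}^2p_{\mathbf k},\qquad
\chi_u=\sum_{\mathbf k}u_{\mathbf k}p_{\mathbf k}.
$$

The copper axial shift measures $\chi$ exactly. The isotropic $4s$ shift measures a different quantity, weighted toward the antinodes. An SMR analysis would report this as an effective coupling $B_{\rm eff}=B\chi_\gamma/\chi$. In the insulator $p_{\mathbf k}$ is constant, so that $B_{\rm eff}=B$ and $\chi_u=0$.

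We first show, without a mean-field approximation, that $\chi_\gamma$ and $\chi$ are not proportional in the $t$-$J$ model. Let the hopping be $-\sum_{i<j}t_{ij}T_{ij}$, with first, second and third neighbor amplitudes $t$, $t'$ and $t''$. The total spin $M=\sum_lS^z_l$ is conserved, so the response of an operator $O$ is $\langle OM\rangle/T$.

Expand in $1/T$. At zeroth order $\langle S_i^zM\rangle=(1-x)/4$ and $\langle S_{ij}^zM\rangle=0$. At first order only $T_{ij}$ can return the hole that $S^z_{ij}$ has moved. Moreover $T_{ij}^2$ projects onto the states with one hole on the bond, which have probability $2x(1-x)$. Equation (5) then gives

$$
\langle S^z_{ij}M\rangle=\frac{t_{ij}}{T}\,\frac{2x(1-x)}{4}+O(T^{-2}).\tag{8}
$$

Equation (3) contains two third-neighbor bonds with sign $+$ and four diagonal bonds with sign $-$. Hence

$$
\frac{B_{\rm eff}}{B}=1+\frac{x(t''-2t')}{T}+O(T^{-2}),\qquad
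\frac{\chi_u}{\chi}=\frac{xt}{T}+O(T^{-2}).\tag{9}
$$

For the cuprate signs, $t'<0<t''$, the effective coupling increases with doping and on cooling. Shifts that fail to scale with one another thus do not imply a second fluid.

We turn to the mean-field theory. The molecular field is uniform, so the polarization of the fermions is proportional to $-\partial n_F/\partial\epsilon_{\mathbf k}$. Let $\langle\cdots\rangle$ denote an average with this weight, and put $\Lambda=\langle\gamma^2\rangle$. In $\gamma^2=1+(\gamma^2-1)$ the first term comes from site spins and the second from bond spins. Therefore

$$
B_{\rm eff}=B\,[1+Z(\Lambda-1)],\qquad \chi_u=\beta_0\chi,\qquad\beta_0=Z\langle u\rangle .\tag{10}
$$

At low temperature the averages run over the Fermi surface. This lies close to the line $u=0$, while $\gamma^2$ approaches 4 at the antinodes. Copper therefore acquires a sizable isotropic correction proportional to $x$, and oxygen very little. This is the pattern of Refs. [10,11], with $\chi_A=\chi$ and $\chi_B\propto\chi_\gamma$.

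The number of components can also be fixed. Suppose the fermion band has $t''=-t'/2$, the ratio generated by hopping through the $4s$ orbital [17]. Then $\epsilon_{\mathbf k}=-4tu_{\mathbf k}+2t'\gamma_{\mathbf k}^2+\text{const}$, where the hoppings are now the renormalized ones. On the Fermi surface, $u=u_0+(t'/2t)\gamma^2$ for a constant $u_0$. For any distribution of polarization over that surface,

$$
\chi_u=\Big[Zu_0-\frac{t'}{2t}(1-Z)\Big]\chi+\frac{t'}{2t}\,\chi_\gamma .\tag{11}
$$

All five planar shifts are then combinations of just two susceptibilities. The second reaches oxygen only through the small factor $t'/2t$.

For a nearest-neighbor band the Fermi surface is $u=u_F$, and $\Lambda$ has a closed form. Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals of modulus $(1-u_F^2)^{1/2}$. The density of states in $u$, and the first moment of the Fermi sea, are

$$
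N(u_F)=\frac{2}{\pi^2}\mathbf K,\qquad
G\equiv\sum_{u_{\mathbf k}>u_F}u_{\mathbf k}=\frac{2}{\pi^2}\left(\mathbf E-u_F^2\mathbf K\right).\tag{12}
$$

Integration by parts in $k_x$ gives $N\langle\sin^2k_x\rangle=2G$. Since also $\langle\cos^2k_x\rangle=u_F^2+\Lambda/4$, we obtain

$$
\Lambda=4\left(1+u_F^2-2\mathbf E/\mathbf K\right).\tag{13}
$$

At $x=0.15$ the condition $x=2\int_0^{u_F}N\,du$ gives $u_F=0.074$, and so $\Lambda=2.00$. The copper coupling is raised by 15%, while $\beta_0$ is only 0.011.

With the La$_2$CuO$_4$ constants of ZBP, $A_{ab}=18$ and $B=36.1$ kOe/$\mu_B$, we find $A_{ab}+4B_{\rm eff}=184$ kOe/$\mu_B$. Ishida *et al.* [19] measured 189, and the ZBP fit gives 222. The closeness of the agreement depends on the band used (Table I), but no constant has been adjusted.

## IV. LIMITS ON SCREENING BY SITE-SPIN COUPLINGS

We take the oxygen shift anisotropy used by ZBP, $(\zeta_\parallel,\zeta_\perp,\zeta_c)=(1.42,\,0.91,\,1)$, and define $\rho=W_\parallel/W_\perp$. With an isotropic $C'=rC_c$, their form factor gives

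$$
U_\alpha\propto\sum_{\mathbf q}\cos^2\frac{q_x}{2}\,\big[\zeta_\alpha-g(\mathbf q)\big]^2\,\frac{\chi''(\mathbf q,\omega)}{\omega},
\qquad g=\frac{2r(1-\cos q_y)}{1+2r}.\tag{14}
$$

At $r=0$ the ratio is $\rho_0=(\zeta_\perp^2+\zeta_c^2)/(\zeta_\parallel^2+\zeta_c^2)=0.606$. For general $r$, the integrand of $W_\parallel-\rho_0W_\perp$ is a non-negative weight multiplied by

$$
(\zeta_\perp-g)^2+(\zeta_c-g)^2-\rho_0\big[(\zeta_\parallel-g)^2+(\zeta_c-g)^2\big]
=2(1-\rho_0)\,g\,(g-g_*).\tag{15}
$$

Here $g_*=[\zeta_\perp+\zeta_c-\rho_0(\zeta_\parallel+\zeta_c)]/(1-\rho_0)=1.125$. For $0\le r\le\frac12$ we have $0\le g\le1$, so Eq. (15) is never positive. **Thus $\rho\le0.606$ for every spin fluctuation spectrum.**

At the ZBP value $r=\frac14$, a flat spectrum gives $\rho=0.51$, and a peak at $q_y=\pi$ gives $\rho=0.25$. Growth of the peaks on cooling would then lower $\rho$. ZBP fitted the observed rise with free coefficients. The isotropic $C'$ with which they calculated the rates cannot supply those coefficients.

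There is also a limit on the screening itself. Allow isotropic couplings of arbitrary strength and range beyond the nearest neighbors. At fixed Knight shifts, the amplitude of mode $\mathbf q$ is $a_\alpha=2\zeta_\alpha\cos(q_x/2)+a(\mathbf q)$, where $a$ does not depend on $\alpha$. The form factor for $W_c$ therefore obeys

$$
|a_\parallel|^2+|a_\perp|^2\ \ge\ \tfrac12|a_\parallel-a_\perp|^2
=2(\zeta_\parallel-\zeta_\perp)^2\cos^2\frac{q_x}{2}.\tag{16}
$$

The right side is the SMR form factor divided by

$$
\frac{2(\zeta_\parallel^2+\zeta_\perp^2)}{(\zeta_\parallel-\zeta_\perp)^2}=21.9 .
$$

No such coupling can reduce the leakage by more than this factor. The choice $r=\frac14$ reduces it by 4.5 at the peaks. The floor arises from the $2p$ field, which isotropic couplings cannot cancel.

## V. INCOMMENSURATE PEAKS AND THE OXYGEN FORM FACTOR

Let a hyperfine field have vertex $V$ between $\mathbf k$ and $\mathbf k+\mathbf q$. Denote by $\Pi$, $\Pi_V$ and $\Pi_{VV}$ the particle-hole bubbles with zero, one and two factors of $V$. The RPA gives $\chi(\mathbf q,\omega)=\Pi/(1-J_{\mathbf q}\Pi)$, and the response of the hyperfine field is

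$$
\Pi_{VV}+\frac{J_{\mathbf q}\Pi_V^2}{1-J_{\mathbf q}\Pi}
=\Big(\Pi_{VV}-\frac{\Pi_V^2}{\Pi}\Big)+\Big(\frac{\Pi_V}{\Pi}\Big)^2\chi(\mathbf q,\omega).\tag{17}
$$

The first term on the right is not enhanced by the interaction. The most singular contribution to the rate is the neutron spectrum $\chi''/\omega$ multiplied by the square of the static ratio $\Pi_V/\Pi$. The usual link between NMR and neutron peaks thus survives, with a new form factor.

For an oxygen on an $x$ bond, Eq. (4) gives

$$
V=2C_\alpha\cos(q_x/2)+2ZD_\alpha\,y,\qquad y=\cos(k_x+q_x/2).
$$

Take $\mathbf q=(\pi-\delta,\pi)$, and put $s=\sin(\delta/2)$ and $s'=\cos(\delta/2)$. Then $y=s\cos k_x-s'\sin k_x$.

We work at $T=0$ with the band $\epsilon_{\mathbf k}=-4tu_{\mathbf k}$ and set $m=2u_F$. We assume $0<s\le m<1$, a range that includes the incommensurate nesting vector $s=m$ [20]. Direct substitution gives

$$
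\epsilon_{\mathbf k+\mathbf q}-\epsilon_{\mathbf k}=4t\,(2u-sy).\tag{18}
$$

If $u\ge u_F$, then $\epsilon_{\mathbf k+\mathbf q}-\mu\ge4t(m-s)\ge0$. The Fermi sea and its translate therefore do not overlap. The substitution $\mathbf k\to-\mathbf k-\mathbf q$ shows that they contribute equally to each bubble. The amplitude $a_\alpha=\Pi_V/\Pi$ becomes

$$
a_\alpha=2s\,\big[C_s(1+\beta)+P_\alpha(1-\beta)\big],\qquad \beta=Zb,\qquad b=\frac{I_1}{sI_0},\tag{19}
$$

where

$$
I_n=\sum_{u>u_F}\frac{y^n}{2u-sy}.
$$

For an oxygen on a $y$ bond the amplitude vanishes. Its site vertex is zero, and its bond vertex is odd in $k_y$.

The Knight shift has the same form as Eq. (19), with $\beta$ replaced by $\beta_0=Zu_F$. We now prove that

$$
u_F<b<\frac1s,\qquad
\frac1b\le\frac{(m+s^2)H}{2G}+\frac{s^2}{m},\qquad
H\equiv\int_{u_F}^1\frac{N(u)}{u}\,du .\tag{20}
$$

The upper bound on $b$ follows from $y\le1$, because the denominator in $I_n$ is positive.

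For the lower bound, average first over a contour of fixed $u$. On it $\cos k_x$ has mean $u$ and $\sin k_x$ has mean zero, so $y$ has mean $su$. For $0\le\lambda\le u_F$, the function

$$
\frac{y-s\lambda}{2u-sy}=-\frac1s+\frac{2u-s^2\lambda}{s(2u-sy)}
$$

is convex in $y$. Jensen's inequality gives

$$
\Big\langle\frac{y-s\lambda}{2u-sy}\Big\rangle_u\ \ge\ \frac{s(u-\lambda)}{(2-s^2)u}>0
\qquad(u>u_F).\tag{21}
$$

Setting $\lambda=u_F$ and summing over contours yields $I_1>su_FI_0$, that is, $b>u_F$.

For the last inequality in Eq. (20), note that $\partial(2u-sy)/\partial k_x=s'y$. At fixed $k_y$ the Fermi sea is the interval $|k_x|<\theta$, where $\cos\theta=m-\cos k_y$. The $k_x$ integral in $I_1$ is therefore elementary. With $R=m-s^2\cos\theta$,

$$
I_1=\frac{1}{4\pi^2s'}\int dk_y\,\ln\frac{R+ss'\sin\theta}{R-ss'\sin\theta}
\ \ge\ \frac{s}{m+s^2}\int\frac{dk_y}{4\pi^2}\,2\sin\theta=\frac{sG}{m+s^2}.\tag{22}
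$$

We have used $\ln[(1+z)/(1-z)]\ge2z$ and $R\le m+s^2$. The last integral is the sum of $\cos k_x$ over the sea, which equals $G$.

Next, Eq. (21) with $\lambda=0$ shows that each contour contributes positively to $I_1$. Since $2u\ge m$,

$$
I_0=\frac H2+\sum_{u>u_F}\frac{s}{2u}\,\frac{y}{2u-sy}\ \le\ \frac H2+\frac smI_1 .\tag{23}
$$

Multiplying Eq. (23) by $s/I_1$ and using Eq. (22) completes the proof.

Thus $\beta>\beta_0$. Relative to the Knight shift, the peak couples less strongly to the $2p$ orbital and more strongly to the $2s$ orbital.

The $2p$ field is the one that sets the floor in Eq. (16). At fixed shifts, that floor is now multiplied by

$$
\phi=\Big(\frac{1-\beta}{1-\beta_0}\Big)^2 .\tag{24}
$$

If $Z\le3s/2$, then $\beta_0<\beta<2-\beta_0$, so that $\phi<1$.

A single isotropic $C'$ attains the new floor. It adds $2C'$ to the bracket for the shift and $-2C'$ to the bracket in Eq. (19), so $C_s$ and $C'$ can fix the two isotropic parts independently. Given the same freedom that ZBP allowed themselves, the peak leakage can be reduced by factors of at least 32 and 25 for the two bands of Table I. Both exceed the limit of 21.9 on isotropic site-spin couplings of any range.

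This comparison concerns what each Hamiltonian permits. It is not evidence for a large $C'$, and from here on we set $C'=0$. The enhanced $2s$ field then makes the total leakage larger than in the SMR model, by about one third for $\beta=0.2$.

Screening may not be needed in any case. Walstedt *et al.* [13] found that the measured peaks, with no $C'$, account for both the copper and the oxygen rates of La$_{1.86}$Sr$_{0.14}$CuO$_4$ below 50 K. They assign an uncertainty of 30% to the neutron input.

## VI. ANISOTROPY OF THE OXYGEN RELAXATION RATES

Because $P_\alpha$ is traceless, the measured shifts fix

$$
C_s(1+\beta_0)=1.11,\qquad P_\alpha(1-\beta_0)=(0.31,\,-0.20,\,-0.11).
$$

Equations (6) and (19) then give the ratio for the peak contribution,

$$
\rho_{\rm peak}=\frac{(1.11-0.20w)^2+(1.11-0.11w)^2}{(1.11+0.31w)^2+(1.11-0.11w)^2},
\qquad w=\frac{(1-\beta)(1+\beta_0)}{(1+\beta)(1-\beta_0)} .\tag{25}
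$$

Equation (20) and $\beta_0\le\frac12$ imply $-3<w<1$. On $0\le w\le1$ the numerator decreases and the denominator increases, and $w=1$ gives $\rho_0$. For $-3<w<0$ the ratio exceeds one. **Hence $\rho_{\rm peak}>0.606$ throughout the range of Section V**, on the opposite side of $\rho_0$ from every spectrum in Eq. (14).

As in Refs. [2,4], we approximate the remainder of the rate by an unenhanced particle-hole continuum. We average $V^2$ over $\mathbf k$ and $\mathbf k+\mathbf q$ independently on the Fermi surface. The averages of $4\cos^2(q_x/2)$ and of $4y^2$ are both $2(1+u_F^2)$, and that of $4y\cos(q_x/2)$ is $4u_F$. Therefore

$$
U_\alpha^{\rm cont}\propto(1+u_F^2)\left(C_\alpha^2+Z^2D_\alpha^2\right)+4Zu_FC_\alpha D_\alpha .\tag{26}
$$

This gives $\rho_{\rm cont}=0.63$ for both bands of Table I, below $\rho_{\rm peak}$ in each case. The total ratio is

$$
\rho=\rho_{\rm cont}+(\rho_{\rm peak}-\rho_{\rm cont})\,\frac{W_\perp^{\rm peak}}{W_\perp}.\tag{27}
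$$

It rises as the peaks gain weight on cooling. This is the sign that ZBP extracted from the data of Martindale *et al.*

The argument has a converse that needs neither mean-field theory nor a line shape. For any state, $U_\alpha=\|C_\alpha X+D_\alpha Y\|^2$. Neglecting $\beta_0$, we have $C_\alpha=\zeta_\alpha$ and $D_\alpha=(0.80,\,1.31,\,1.22)$. The condition $\rho=0.7$ then reads

$$
-0.283\,\|X\|^2+1.526\,(X,Y)+1.715\,\|Y\|^2=0 .\tag{28}
$$

Since $(X,Y)\le\|X\|\,\|Y\|$, it follows that $\|Y\|/\|X\|\ge0.157$. The minimum is reached when $X$ and $Y$ fluctuate in proportion. The required bond-spin amplitude is comparable to the hole concentration, as the mean-field theory suggests.

This inference needs more precise data. Avramovska *et al.* [8] regard their value of about 0.7 as compatible with the SMR prediction, and a quadrupolar contribution has been reported in YBa$_2$Cu$_4$O$_8$ [21].

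## VII. DISCUSSION AND CONCLUSIONS

The one-component description extends to observations that exclude the ZBP Hamiltonian, and the extension requires no new hyperfine constant. Bond spins give a second Knight shift, place it mainly in the isotropic copper channel, and make $B$ appear to grow with doping. They also make the oxygen leakage from an incommensurate peak more isotropic than the shift, and they screen the $2p$ field that an isotropic $C'$ cannot reach.

Equations (7), (9) and (28) are exact consequences of Eqs. (3) and (4), and Eqs. (15) and (16) are exact for site-spin couplings. The other low-temperature results belong to the mean-field theory, and Eq. (20) is proved only for a nearest-neighbor band. In a charge-transfer material the strength of the bond terms may also differ from orbital to orbital.

We have not obtained a quantitative fit to all the data, and four points remain open.

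1. We have not refitted the temperature dependence of the oxygen rate. Our bounds leave room for values of $\beta$ that would give too much leakage when $C'=0$.
2. We have not accounted for the copper rate anisotropy $^{63}R\simeq3$ in La$_{1.85}$Sr$_{0.15}$CuO$_4$, for which ZBP used a larger $B$.
3. We have not explained the excess high-temperature relaxation identified in Ref. [13].
4. At fixed $Z$, a $d$-wave gap removes the antinodal states first and should lower $B_{\rm eff}$ below $T_c$. Lee and Haase [11] report that in overdoped samples the isotropic shift is the last to vanish.

Two tests follow directly. The quantities $\chi_\gamma$ and $\chi_u$ are uniform responses of simple one-body operators, so they can be calculated in the Hubbard or $t$-$J$ model and compared with the measured shifts without a mean-field approximation. In La$_{2-x}$Sr$_x$CuO$_4$ at low temperature, where the peaks dominate the oxygen rate, a measurement of $W_\parallel/W_\perp$ would separate the hyperfine Hamiltonians. The ZBP value of $C'$ gives about 0.25, the SMR model gives 0.61, and bond spins give a larger value, from which Eq. (25) determines $\beta$.

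---

**TABLE I.** Mean-field results for $Z=0.15$ and $s=m$. Band (a) has the filling $x=0.15$. In band (b), $u_F$ is instead chosen to match the measured incommensuration. The entries are evaluated from the closed forms in the text and the standard series for the elliptic integrals.

| | (a) | (b) |
|---|---|---|
| $u_F$ | 0.0742 | 0.1877 |
| $\delta/\pi$ | 0.095 | 0.245 |
| $\mathbf K$ | 3.991 | 3.078 |
| $\mathbf E$ | 1.010 | 1.046 |
| $G$ | 0.2001 | 0.1899 |
| $H$ | 1.444 | 0.779 |
| $\Lambda$ | 2.00 | 1.42 |
| $A_{ab}+4B_{\rm eff}$ (kOe/$\mu_B$) | 184 | 172 |
| $b$ | $\ge1.3$ | $\ge0.69$ |
| $\phi$ | $\le0.67$ | $\le0.86$ |
| $\rho_{\rm peak}$ | $\ge0.71$ | $\ge0.65$ |
| $\rho_{\rm cont}$ | 0.63 | 0.63 |

## REFERENCES

[1] F. Mila and T. M. Rice, Physica C **157**, 561 (1989); B. S. Shastry, Phys. Rev. Lett. **63**, 1288 (1989).

[2] A. J. Millis, H. Monien and D. Pines, Phys. Rev. B **42**, 167 (1990).

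[3] G. Aeppli, T. E. Mason, S. M. Hayden, H. A. Mook and J. Kulda, Science **278**, 1432 (1997).

[4] Y. Zha, V. Barzykin and D. Pines, Phys. Rev. B **54**, 7561 (1996); cond-mat/9601016.

[5] P. Hüsser, H. U. Suter, E. P. Stoll and P. F. Meier, Phys. Rev. B **61**, 1567 (2000).

[6] A. Uldry and P. F. Meier, Phys. Rev. B **72**, 094508 (2005).

[7] J. A. Martindale, P. C. Hammel, W. L. Hults and J. L. Smith, Phys. Rev. B **57**, 11769 (1998).

[8] M. Avramovska, J. Nachtigal and J. Haase, J. Supercond. Nov. Magn. **35**, 1761 (2022).

[9] J. Haase, C. P. Slichter and G. V. M. Williams, J. Phys.: Condens. Matter **21**, 455702 (2009).

[10] D. Bandur, A. Lee, J. Nachtigal, S. Tsankov and J. Haase, Condens. Matter **11**, 5 (2026).

[11] A. Lee and J. Haase, arXiv:2604.19215.

[12] V. Barzykin and D. Pines, Adv. Phys. **58**, 1 (2009).

[13] R. E. Walstedt, T. E. Mason, G. Aeppli, S. M. Hayden and H. A. Mook, arXiv:1101.5360.

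[14] H. Monien, *Aspects of Spin Dynamics in the Cuprate Superconductors*, cond-mat/9209005.

[15] N. Bulut, D. Hone, D. J. Scalapino and N. E. Bickers, Phys. Rev. B **41**, 1797 (1990).

[16] T. Becker, M. Gabay and T. Giamarchi, cond-mat/0007285.

[17] O. K. Andersen, A. I. Liechtenstein, O. Jepsen and F. Paulsen, J. Phys. Chem. Solids **56**, 1573 (1995); E. Pavarini *et al.*, Phys. Rev. Lett. **87**, 047003 (2001).

[18] P. A. Lee, N. Nagaosa and X.-G. Wen, Rev. Mod. Phys. **78**, 17 (2006).

[19] K. Ishida, Y. Kitaoka, G.-q. Zheng and K. Asayama, J. Phys. Soc. Jpn. **60**, 3516 (1991); value as quoted in Ref. [4].

[20] H. J. Schulz, Phys. Rev. Lett. **64**, 1445 (1990).

[21] A. Suter, M. Mali, J. Roos and D. Brinkmann, Phys. Rev. Lett. **84**, 4938 (2000).
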